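\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cY}{{\mathcal{Y}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Div}{\operatorname{div}}
\begin{document}
\begin{center}
{\bf\Large The Borcherds--Enriques Form and the\\[1mm]
Minimal Models of Siegel Modular Threefolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Fix an integer $d\ge1$. Let $\Gamma_{1,d}$ be the group of automorphisms of $\ZZ^4$ preserving an alternating form of type $(1,d)$, and let $\Gamma_{1,d}(n)$ be the kernel of reduction modulo $n$. The threefold
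$$
\cA_{1,d}(n)=\Gamma_{1,d}(n)\backslash\HH_2
$$
parametrizes $(1,d)$-polarized abelian surfaces with a full level-$n$ structure. We make no assumption on the common factors of $d$ and $n$.

For a lattice $T$ of signature $(2,t)$ let $\cD_T$ be a connected component of
$$
\{[x]\in\PP(T\otimes\CC);\ x^2=0,\ (x,\bar x)>0\}.
$$
The group $\Gamma_{1,d}/\pm{\bf 1}$ acts faithfully on a sublattice
$$
\Lambda=2U\oplus\langle-2d\rangle
$$
of $\bigwedge^2\ZZ^4$, where $U$ is the hyperbolic plane. This identifies $\HH_2$ with $\cD_\Lambda$ (see \cite[\S1]{GH1}).

Let $X_n$ be the perfect cone compactification of $\cA_{1,d}(n)$; its definition is recalled in Section 1. For a primitive sublattice $T\subset\Lambda$ we call the closure in $X_n$ of the image of $\cD_T$ a subvariety {\em of type} $T$. We put
$$
\begin{array}{lcl}
Z_m&=&\mbox{the union of the surfaces of type }U\oplus U(m)\quad(m=1,2,3),\\[1mm]
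Z_2'&=&\mbox{the union of the surfaces of type }U\oplus\langle2\rangle\oplus\langle-2\rangle .
\end{array}
$$
These are finite, possibly empty, unions of Humbert surfaces, and $Z_1$ is the closure of the locus of polarized products. The finitely many curves of type $U\oplus\langle2\rangle$ will be called {\em diagonal curves}. They parametrize squares of elliptic curves.

Hulek \cite{H2} proved that $\cA_{1,d}(n)$ is of general type when $n\ge4$ is prime to $d$. We sharpen this by finding the minimal and the canonical model, whenever they exist, for all $d$ and all $n\ge2$. Put
$$
E=\left\{\begin{array}{ll}
\emptyset&\mbox{if }n\ge5,\\
Z_1\cup Z_2&\mbox{if }n=2\mbox{ and }d\ge3,\\
Z_1&\mbox{otherwise.}
\end{array}\right.
$$

\begin{theorem}\label{main}
Let $d\ge1$ and $n\ge2$. The components of $E$ are pairwise disjoint. There is a morphism $\pi:X_n\to Y_n$ onto a projective threefold with canonical singularities which contracts each of them to a point and is an isomorphism elsewhere. Moreover:
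\begin{enumerate}
\item[{\rm(i)}] If $(d,n)=(1,2),(2,2),(4,2)$ or $(1,3)$, then $-K_{Y_n}$ is ample.
\item[{\rm(ii)}] If $(d,n)=(3,2)$ or $(6,2)$, then $K_{Y_n}\sim_\QQ0$.
\item[{\rm(iii)}] If $n\ge3$ and $(d,n)\ne(1,3)$, then $K_{Y_n}$ is ample. Thus $Y_n$ is the canonical model of $\cA_{1,d}(n)$.
\item[{\rm(iv)}] If $n=2$, and $d=5$ or $d\ge7$, then $K_{Y_2}$ is nef and big. The canonical model is obtained from $X_2$ by contracting to a point each connected component of the union of $Z_1$, $Z_2$, $Z_2'$, $Z_3$ and the diagonal curves.
\end{enumerate}
\end{theorem}

In cases (ii)--(iv) every $\QQ$-factorial terminalization of $Y_n$ is therefore a minimal model in the strict sense.

The case $d=1$ is known. Here $Y_2$ and $Y_3$ are the Segre cubic and the Burkhardt quartic (see \cite{HS}). For $n\ge4$ see \cite{Bo}, \cite{H1}, and \cite{SB} for principal polarizations in any dimension. A Calabi--Yau model of $\cA_{1,3}(2)$ was found by Barth and Nieto \cite{BN}. Gritsenko and Hulek \cite{GH2} obtained such a model by blowing down the product loci, and they also constructed a minimal model of $\cA_{1,3}(3)$. These two examples are the pattern for Theorem \ref{main}.

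The theorem comes from a statement about curves. Let $L$ be the $\QQ$-line bundle of modular forms of weight 1, let $D$ be the reduced boundary of $X_n$, and put $\delta=nD$. The {\em slope} of an irreducible curve $C\subset X_n$ with $L.C>0$ is
$$
s(C)=\delta.C/L.C .
$$
It does not change under the finite maps $X_{nm}\to X_n$.

\begin{theorem}\label{gap}
Let $d\ne1,2,4$. Curves in $Z_1$ have slope $12$, curves in $Z_2$ have slope $8$, and every other curve with $L.C>0$ has slope at most $6$. If moreover $d\ne3,6$, then such a curve has slope $6$ if and only if it is diagonal or lies in $Z_2'\cup Z_3$.
\end{theorem}

For $d=1,2,4$ we obtain the bounds $10,8,7$ in place of $6$. The levels $n\ge4$ depend only on the value 12, which is familiar from \cite{H1} and \cite{SB}. The main point of this paper is the gaps below 12, which govern the levels 3 and 2.

Where \cite{H2} uses Igusa's form, we use Borcherds' form of weight 4 on the period domain of Enriques surfaces \cite{B}, in the description due to Gritsenko \cite{G}. It shows that a curve of large slope lies on a special subvariety, and that the vertices of the fan which matter for this curve are strongly restricted. An elementary estimate then applies.

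As a by-product we remove the hypothesis that $d$ is prime from the second theorem of \cite{H2}, as was expected there. Let $\cA^{\rm lev}_{1,d}(n)$ be the quotient of $\HH_2$ by the subgroup of $\Gamma_{1,d}(n)$ which acts trivially on $(\ZZ^4)^\vee/\ZZ^4$, the dual being taken with respect to the alternating form.

\begin{corollary}\label{lev}
If $n\ge5$ and $\Gamma\subset\Gamma_{1,d}(n)$ has finite index, then the perfect cone compactification of $\Gamma\backslash\HH_2$ is a canonical model. For $n\ge3$ and any $d$ prime to $n$, the Voronoi compactification of $\cA^{\rm lev}_{1,d}(n)$ is smooth, and its canonical bundle is ample exactly when $n\ge5$.
\end{corollary}

We do not settle the case $n=1$, which would require a classification of curves down to slope 3. For general type results without level structure see \cite{S} and \cite{E}.

\section{The Borcherds--Enriques form}

In this section we bound $\delta.C$ in terms of lattice data. In Sections 1--3 we assume that $n\ge3$, so that $\Gamma_{1,d}(n)$ is neat, and we write $X=X_n$.

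We begin with the boundary. A $0$-dimensional cusp is given by a primitive isotropic plane $h\subset\ZZ^4$, or by the primitive isotropic vector $e\in\Lambda$ which spans $\bigwedge^2h$. The elements ${\bf 1}+\nu\in\Gamma_{1,d}$ with $\nu\in\operatorname{Hom}(\ZZ^4/h,h)$ form the even lattice
$$
N_e=(e^\perp\cap\Lambda)/\ZZ e
$$
of signature $(1,2)$, and those in $\Gamma_{1,d}(n)$ form $nN_e$. A vector $v\in N_e$ acts on $\Lambda$ by $\exp(e\wedge v)$. It acts by translation on the tube domain $\cD_\Lambda=N_e\otimes\RR+iC_e$, where $C_e$ is the positive cone. On $\overline C_e$ the function $\|v\|=\sqrt{v^2/2}$ is concave and homogeneous.

Let $N_e^+=N_e\cap\overline C_e\setminus\{0\}$. The perfect cone fan consists of the cones over the bounded faces of the convex hull of $N_e^+$. Let $\phi$ be the concave function which is linear on these cones and equal to 1 on these faces. Every $v\in N_e^+$ has a {\em vertex decomposition}
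\begin{equation}\label{vertex}
v=\sum\lambda_ix_i,\qquad x_i\in N_e^+,\quad\lambda_i>0,\quad\sum\lambda_i=\phi(v).
\end{equation}
These fans define a projective toroidal compactification at every level, and $-D$ is ample over the Satake compactification (\cite[II.5, IV.2]{AMRT}; compare \cite{SB}, \cite{Gi}). The toric charts map locally isomorphically to $X$. In them $\delta$ is the $\QQ$-Cartier divisor defined by $\phi$.

Curves are always irreducible and complete. We call $C$ {\em vertical} if $L.C=0$; in this case $\delta.C<0$. We call $C$ {\em interior} if $C\not\subset D$. For an interior curve fix an irreducible component $\tilde C$ of its preimage in $\cD_\Lambda$. Let $T_C\subset\Lambda$ be the smallest primitive sublattice with $\tilde C\subset\cD_{T_C}$.

Let $p$ be a point of the normalization of $C$ over $D$, with local parameter $t$. Near $p$ the lift $\tilde C$ is given, at a suitable cusp $e$, by
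$$
\frac{\log t}{2\pi i}\,v_p+(\mbox{holomorphic}),\qquad v_p\in N_e^+ .
$$
Letting $t\to0$ we see that $e\in T_C$ and $v_p\in N_e(T_C)$, where we write $N_e(T)=(e^\perp\cap T)/\ZZ e$. We have
\begin{equation}\label{degree}
\delta.C=\sum_p\phi(v_p).
\end{equation}

Now let $M=2U\oplus\ZZ^8(-1)$ be the odd unimodular lattice of signature $(2,10)$. A {\em unit vector} is a vector $\eps\in M$ with $\eps^2=-1$. We use the following result of Borcherds \cite{B} and Gritsenko \cite[Theorem 3.2 and the remark after it]{G}; Gritsenko states it for the even sublattice $2U\oplus D_8(-1)$ of $M$.
\begin{quote}
The additive lift $\Phi$ of $\vartheta(\tau,z_1)\cdots\vartheta(\tau,z_8)$ is a modular form of weight $4$, with a character of order 2, for ${\rm O}^+(M)$. Its divisor is the sum of the hyperplanes $\eps^\perp$, $\eps$ a unit vector, each with multiplicity one.
\end{quote}
Here $\vartheta$ is the odd Jacobi theta function.

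Suppose that $J=\ZZ e+\ZZ f\subset M$ is a primitive isotropic plane such that $J^\perp$ is odd. Then $J^\perp/J\cong\ZZ^8(-1)$, and vectors dual to $e,f$ can be chosen of even norm. Hence $J$ is the standard plane for some decomposition $M=2U\oplus\ZZ^8(-1)$ (cf.\ \cite{Al}). The formula for the additive lift then gives two properties of $\Phi$ on the tube domain at $e$.
\begin{enumerate}
\item[(A)] In suitable coordinates, in which $f$ acts by $\omega\mapsto\omega+1$, the Fourier--Jacobi expansion of $\Phi$ begins with $\pm\vartheta(\tau,z_1)\cdots\vartheta(\tau,z_8)e^{2\pi i\omega}$.
\item[(B)] Every Fourier exponent of $\Phi$ is a positive integral multiple of an element of the set $\cY_e$ defined as follows: $y\in\cY_e$ if $2y$ is a characteristic vector of $(e^\perp\cap M)/\ZZ e$ on the boundary of the positive cone.
\end{enumerate}

Let $a\in\ZZ^8$ be a primitive vector with $|a|^2=2d$ whose entries are not all odd. It defines a primitive embedding $\Lambda\subset M$, which we call {\em admissible}. Then $\Lambda$ contains no characteristic vector of $M$. It follows that
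\begin{equation}\label{odd}
T^\perp\subset M\mbox{ is odd for every primitive }T\subset\Lambda .
\end{equation}
Indeed, otherwise $x\mapsto x^2\bmod2$ would factor through $M/T^\perp=\operatorname{Hom}(T,\ZZ)$, and so be given by a vector of $T$. In particular (A) and (B) hold at all cusps of $\Lambda$.

\begin{lemma}\label{exponent}
We have $(y,x)\in\ZZ_{>0}$ for all $y\in\cY_e$ and $x\in N_e^+$. Hence the function $\psi(v)=\min_{y\in\cY_e}(y,v)$ satisfies $\psi\ge\phi$ on $N_e^+$.
\end{lemma}

\begin{proof}
The number $(2y,x)$ is non-negative, and it is even because $x^2$ is. If it is zero, then $x$ is proportional to $y$. The isotropic plane spanned by $e$ and $x$ then has an even orthogonal complement in $M$, contrary to (\ref{odd}). The second assertion follows from (\ref{vertex}).
\end{proof}

Let $T\subset\Lambda$ be primitive of signature $(2,t)$ with $t\ge1$. The unit vectors $\pm\eps_1,\dots,\pm\eps_j$ of the definite lattice $T^\perp$ are pairwise orthogonal up to sign. We write $j=j(T)$. The quasi-pullback (cf.\ \cite{BKPS})
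$$
\Phi_T=\left.\frac{\Phi}{\prod_i(\,\cdot\,,\eps_i)}\right|_{\cD_T}
$$
is a modular form of weight $4+j$ for a subgroup of finite index in ${\rm O}^+(T)$. It vanishes only on the hyperplanes $\eps^\perp$ with $\eps\notin T^\perp$. At a cusp $e\in T$ it is, up to sign, the restriction of $\partial_{\eps_1}\cdots\partial_{\eps_j}\Phi$, and this derivative again satisfies (B).

\begin{proposition}\label{basic}
For every admissible embedding and every interior curve $C$,
$$
\delta.C\le\sum_p\psi(v_p)\le(4+j(T_C))\,L.C .
$$
\end{proposition}

\begin{proof}
The first inequality follows from (\ref{degree}) and Lemma \ref{exponent}. By the minimality of $T_C$, the form $\Phi_{T_C}$ does not vanish identically on $\tilde C$. After passing to a finite cover of $C$ it defines a non-zero section of $(4+j(T_C))L$. By (B) this section vanishes to order at least $\psi(v_p)$ at $p$.
\end{proof}

\begin{proposition}\label{root}
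Let $C$ be an interior curve such that $T_C$ has rank at most $4$ and $T_C\not\cong2U$. Then
$$
\sum_p\|v_p\|\le6\,L.C,
$$
with equality if and only if $C$ is diagonal. Diagonal curves have slope at least $6$.
\end{proposition}

\begin{proof}
Suppose first that $T_C$ has rank 4. By the four squares theorem there is an admissible embedding with $a=(1,a_2,\dots,a_5,0,0,0)$. For it we have $j=j(T_C)\ge3$. Also $j\le7$, since $T_C^\perp$ has rank 8 and is not unimodular.

An element $y\in\cY_e$ is isotropic and satisfies $|(y,\eps_i)|\ge1/2$. So its projection to the orthogonal complement of the $\eps_i$ has norm at least $j/4$. The reversed Cauchy--Schwarz inequality gives $\psi(v_p)\ge\sqrt{j/2}\,\|v_p\|$. Since $4+j<6\sqrt{j/2}$ for $2<j<8$, Proposition \ref{basic} yields the strict inequality.

Now let $T_C$ have rank 3. We may assume that it is isotropic, as the sum is empty otherwise. A maximal even overlattice then splits off $U$, so that
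$$
T_C\subset U\oplus\langle2m\rangle\subset2U
$$
for some $m$. This maps a finite cover of $C$ to the product of two $j$-lines by $\tau\mapsto(\tau,m\tau)$. Let $n_1,n_2$ be the pole orders of the two $j$-invariants at $p$. Then $\sum_p(n_1+n_2)=12\,L.C$.

If $e$ is $g$ times a primitive vector of $2U$, then $gv_p=(n_1,n_2)\in U$. Hence
$$
\|v_p\|=\sqrt{n_1n_2}/g\le(n_1+n_2)/2,
$$
which proves the inequality. Equality means that $n_1=n_2$ and $g=1$ at all cusps. The first condition says that $m=1$. The second says that $T_C$ contains all isotropic vectors of $U\oplus\langle2\rangle$, and these generate $U\oplus\langle2\rangle$.

Finally, on a diagonal curve each $v_p$ is an integral multiple of a vector of norm 2. Hence $\phi(v_p)\ge\|v_p\|$ and $s(C)\ge6$.
\end{proof}

From now on we fix the embedding, and we denote by $k$ the number of non-zero entries of $a$. The positive integers which are not sums of five positive squares are $1$, $2$, $3$, $4$, $6$, $7$, $9$, $10$, $12$, $15$, $18$ and $33$ \cite[Chapter 6]{Gr}. Applying this to $2d-6$, we can take $a=(2,1,1,a_4,\dots,a_8)$ with $k=8$, unless $d$ occurs in the following table. For these $d$ we take the vector shown, completed by zeros; exponents denote repetition.
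$$
\begin{array}{c|c|c||c|c|c||c|c|c}
d&a&k&d&a&k&d&a&k\\ \hline
1&(1^2)&2&4&(2,1^4)&5&8&(2^3,1^4)&7\\
2&(1^4)&4&5&(2,1^6)&7&9&(3,2,1^5)&7\\
3&(1^6)&6&6&(2^2,1^4)&6&12&(3,2^3,1^3)&7
\end{array}
$$
We have $j(\Lambda)=8-k$. So $F=\Phi_\Lambda$ is a modular form of weight $12-k$ for $\Gamma_{1,d}$, with a character of finite order. Such forms are familiar as lifts of theta blocks; see \cite{GPY}.

A primitive sublattice $T\subset\Lambda$ of signature $(2,2)$ is the orthogonal complement of a primitive vector $u\in\Lambda^\vee$. By Eichler's criterion the orbit of $u$ depends only on $u^2$ and on the class of $u$ modulo $\Lambda$. This gives
\begin{equation}\label{eichler}
T\cong U\oplus\begin{pmatrix}-2m&r\\ r&-2d\end{pmatrix},\qquad
\det T=-2d\,u^2=r^2-4dm,\qquad0\le r\le d.
\end{equation}

For a primitive $T\subsetneq\Lambda$ of signature $(2,t)$ let $x^T$ be the orthogonal projection of $x$ to $T\otimes\QQ$. We call $T$ {\em separated} if
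$$
(x^T)^2\ge x^2+2\qquad\mbox{for all }x\in\Lambda\setminus T.
$$
In rank 4 this means that $-1/u^2\ge2$, that is, $\det T\le d$.

\begin{lemma}\label{small}
Let $k\le7$, and let $\eps$ be a unit vector such that $T=\Lambda\cap\eps^\perp$ has signature $(2,2)$. Then $\det T\le d$.
\end{lemma}

\begin{proof}
Let $w\in\ZZ^8$ be the last component of $\eps$ and let $r=a\cdot w$. Then $|w|^2$ is odd. The projection of $\eps$ to $\Lambda^\vee$ has norm $-\Delta/2d$, where
$$
\Delta=2d-(|a|^2|w|^2-r^2).
$$
So $\det T\le\Delta$. Since $w\notin\ZZ a$, we have $\Delta<2d$. Replacing $w$ by an element of $\pm w+\ZZ a$ changes neither $\Delta$ nor the parity of $|w|^2$, so we may assume that $0\le r\le d$.

For the values of $d$ in the table, the condition $d<\Delta<2d$ leaves the following possibilities for $(d,r,|w|^2)$:
$$
(3,2,1),\ (5,3,1),\ (6,3,1),\ (8,3,1),\ (9,4,1),\ (9,7,3),\ (12,4,1),\ (12,8,3).
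$$
In each case $r$ exceeds the sum of the $|w|^2$ largest entries of $a$, which is impossible.
\end{proof}

\section{Split Humbert surfaces}

We now study the surfaces whose lattice $T$ is {\em split}, meaning that $\det T=b^2$ is a square. For the other lattices of signature $(2,2)$ all $N_e(T)$ are anisotropic.

If $T$ is split, then $T\otimes\QQ=V_1\otimes V_2$ with symplectic planes $V_i$, and $\cD_T=\HH_1\times\HH_1$. The primitive isotropic planes of $T$ form two families $J_\alpha$ and $J_\beta$, indexed by $\alpha\in\PP(V_1)$ and $\beta\in\PP(V_2)$. Every primitive isotropic $e\in T$ spans some $J_\alpha\cap J_\beta$. Let $f_1,f_2\in N_e^+$ generate $J_\alpha/\ZZ e$ and $J_\beta/\ZZ e$, and put
$$
c=c(\alpha,\beta)=(f_1,f_2)\in\ZZ_{>0}.
$$
We write vectors of $N_e(T)\otimes\RR$ as $v=\xi_1f_1+\xi_2f_2$. Then $\|v\|=\sqrt{c\,\xi_1\xi_2}$.

Choose neat arithmetic groups $G_i\subset{\rm SL}(V_i)$ so small that $G_1\times G_2$ preserves $T$ and $\Phi_T$, acts trivially on $T^\vee/T$, and is induced by a subgroup of $\Gamma_{1,d}(n)$. Let $B_i$ be the compact modular curve of $G_i$, and $L_i$ its bundle of forms of weight 1. There is a rational map from $B_1\times B_2$ onto the surface of type $T$, under which $L$ pulls back to $L_1+L_2$.

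The stabilizer of $\alpha$ in $G_1$ is generated by the translation by some $\mu_\alpha f_1$. The number $\mu_\alpha>0$ does not depend on $\beta$, because $e\wedge f_1$ generates $\bigwedge^2J_\alpha$. Let $\delta_1=\sum\mu_\alpha[\alpha]$, the sum being over the cusps of $B_1$, and define $\delta_2$ on $B_2$ in the same way. We write $\Av_\alpha$ for the average over the cusps of $B_1$ with weights $\mu_\alpha$, and we set
$$
\kappa=12\deg L_1/\deg\delta_1 .
$$

\begin{lemma}\label{kappa}
\begin{enumerate}
\item[{\rm(i)}] $\Av_\alpha c(\alpha,\beta)=\kappa$ for every $\beta$, and $\kappa=12\deg L_2/\deg\delta_2$.
\item[{\rm(ii)}] $c(\alpha,\beta)\le\kappa^2$ for all $\alpha$ and $\beta$.
\item[{\rm(iii)}] For the components of $Z_1,Z_2,Z_2',Z_3$ we have $\kappa=1,\frac32,2,2$ respectively. In all other cases $\kappa>2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The action on $J_\beta$ embeds $G_1$ in ${\rm SL}(2,\ZZ)$, and the cusp $\alpha$ then has width $\mu_\alpha c(\alpha,\beta)$. The widths add up to $12\deg L_1$. This is the first formula. Averaging it over $\beta$ and exchanging the two factors gives the second.

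(ii) For a primitive isotropic plane $J\subset T$, the group $H_J=(J_\QQ\cap T^\vee)/J$ is an isotropic subgroup of $T^\vee/T$. It has order $b$, as one sees by writing the Gram matrix of $T$ in a basis extending one of $J$. We abbreviate $H_{J_\alpha}$ to $H_\alpha$.

Let $H$ be any isotropic subgroup of order $b$, and let $T'\cong2U$ be the corresponding overlattice. Passing from $T$ to $T'$ multiplies $\mu_\gamma$ by $[J_{\gamma,\QQ}\cap T':J_\gamma]=|H_\gamma\cap H|$. All the numbers $c$ for $T'$ are equal to 1. So (i), applied to $T'$, gives
\begin{equation}\label{average}
\Av_\gamma|H_\gamma\cap H|=\kappa .
\end{equation}

Now fix $\alpha$ and $\beta$. Let $g$, $h_1$, $h_2$ be the largest integers dividing $e$, $f_1$, $f_2$ with respect to $T'$. Then $c=h_1h_2$, $|H_\alpha\cap H|=gh_1$ and $|H_\beta\cap H|=gh_2$. Hence
$$
|H_\alpha\cap H|+|H_\beta\cap H|\ge2\sqrt c .
$$
Take $H=H_\gamma$ and average over $\gamma$. By (\ref{average}) we obtain $\kappa\ge\sqrt c$. If equality holds, then the term $\gamma=\alpha$ shows that $b=\sqrt c$.

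(iii) For $2U$ we have $\kappa=1$. For $U\oplus\langle2\rangle\oplus\langle-2\rangle$ there is only one $H$, so $\kappa=2$ by (\ref{average}). For $U\oplus U(b)$ with $b=2,3$ there are exactly two, and adding the two equations (\ref{average}) gives $2\kappa=b+1$.

Conversely, let $\kappa\le2$, and write $T=U\oplus N$ as in (\ref{eichler}). For $e\in U$ we get
$$
b\,[N:\ZZ f_1+\ZZ f_2]=c\le\kappa^2\le4 .
$$
If the index is 1, then $N=U(b)$, and $b=4$ is excluded by the equality case in (ii). Otherwise $b$ and the index are both 2, and $N=\langle2\rangle\oplus\langle-2\rangle$.
\end{proof}

For the rest of the paper we {\em replace $Z_2$ by $0$ if $d\le2$}, and we put $Z=Z_1+Z_2$.

\begin{proposition}\label{Z}
\begin{enumerate}
\item[{\rm(i)}] $Z$ is smooth and lies in the smooth locus of $X$. In particular its components are disjoint.
\item[{\rm(ii)}] $\Div F=\delta+kZ_1+(k-4)Z_2+R$, where $R$ is effective and disjoint from $Z$.
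\item[{\rm(iii)}] $L$ is ample on $Z$. Numerically, $\delta\equiv12L$ on $Z_1$, $\delta\equiv8L$ on $Z_2$, and $L+Z\equiv0$ on $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (B) and Lemma \ref{exponent} we have $\Div F\ge\delta$. Let $T$ belong to a component of $Z$. The lattice $T^\perp$ has rank 8 and is odd by (\ref{odd}). If $T\cong2U$, it is unimodular, and so $j(T)=8$.

If $T\cong U\oplus U(2)$, then $T^\perp(-1)$ has index 2 in $\ZZ^8$. Hence it is $D_l\oplus\ZZ^{8-l}$ with $1\le l<8$, where $D_l$ is the even sublattice of $\ZZ^l$. All norms in $T^\vee$ are integers, so the same is true for the dual of $T^\perp$. This forces $l=4$ and $j(T)=4$.

Thus $F$ vanishes along $\cD_T$ to order $\rho=k$ in the first case and $\rho=k-4$ in the second, and $\rho>0$. In both cases $\Phi_T$ has weight $12/\kappa$. Its divisor on $B_1\times B_2$ is therefore numerically equivalent to $\delta_1+\delta_2$. It is also at least $\delta_1+\delta_2$, by Lemma \ref{exponent}. Hence
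\begin{equation}\label{unit}
\Div\Phi_T=\delta_1+\delta_2 .
\end{equation}
Note that $\Phi_T$ is, up to a constant, the leading Taylor coefficient of $F$ along $\cD_T$.

Consider a cusp $e\in T$. Since $c\le2$, the vectors $f_1,f_2$ are a basis of $N_e(T)$. Extend it to a basis of $N_e$, and let $q_1,q_2,\zeta$ be the corresponding coordinates on the torus $N_e\otimes\CC/nN_e$. Then $\cD_T$ is given by $\zeta=\zeta_0$ for some $\zeta_0\in\CC^*$. By (\ref{unit}),
$$
F=(q_1q_2)^n(\zeta-\zeta_0)^\rho\,G(q_1,q_2,\zeta),\qquad G(0,0,\zeta_0)\ne0 .
$$
The coefficient of $(q_1q_2)^n$ is therefore not a monomial in $\zeta$. So $F$ has two different exponents $y\in N_e^\vee$ with $(y,f_1)=(y,f_2)=1$. By Lemma \ref{exponent} both define supporting planes of the convex hull of $N_e^+$. Consequently $f_1$ and $f_2$ span a cone of the fan, and $(q_1,q_2,\zeta)$ are local coordinates on $X$.

It follows that $B_1\times B_2\to X$ is a morphism into the smooth locus, and that $\delta$ pulls back to $\delta_1+\delta_2$. Near the image of a point $(\alpha,\beta)$ the divisor of $F$ is $\delta$ plus $\rho$ times one smooth branch. At all other points the closure of $\cD_T$ in the chart is also smooth and transversal to the boundary, and (\ref{unit}) gives the same conclusion. Since every branch of $Z$ lies in $\Div F$, this proves (i) and (ii).

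On $B_1\times B_2$ the class $L=L_1+L_2$ is ample and $\delta\equiv(12/\kappa)L$. Restricting (ii) gives $\rho Z\equiv(12-k-12/\kappa)L=-\rho L$.
\end{proof}

\section{Curves of large slope}

For $t\in\QQ$ we consider the divisor
$$
P_t=tL-\delta-(12-t)Z_1-(8-t)Z_2 .
$$
By Proposition \ref{Z} the divisors $L+Z_1$, $L+Z_2$ and $L+Z$ are nef, and
\begin{equation}\label{Pt}
P_t\sim_\QQ R+(t-12+k)(L+Z).
\end{equation}
This section is devoted to the following result and to Theorem \ref{gap}.

\begin{theorem}\label{nef}
\begin{enumerate}
\item[{\rm(i)}] If $d\in\{1,2,3,4,6\}$, then $P_{12-k}\sim_\QQ0$.
\item[{\rm(ii)}] For all other $d$ the divisor $P_6$ is nef and big. It has degree zero precisely on the diagonal curves and on the curves in $Z_1\cup Z_2\cup Z_2'\cup Z_3$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the theorem]
(i) By Lemma \ref{small}, every surface in $\cD_\Lambda$ on which $F$ vanishes has $\det T\le d$. For our values of $d$, formula (\ref{eichler}) leaves two possibilities. Either $\det T=1$, or $d\in\{4,6\}$ and $(r,m)=(2,0)$. In the second case $T\cong U\oplus U(2)$.

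So $R$ lies in the boundary, and is exceptional over the Satake compactification. A vertical curve $C$ which meets $Z$ does not lie in $R$, so $R.C\ge0$. One which misses $Z$ has $R.C=-\delta.C>0$. The negativity lemma \cite[Lemma 3.39]{KM} now gives $R=0$.

(ii) Here $k\ge7$. We shall use repeatedly that if $\eps_1,\dots,\eps_j$ are orthogonal unit vectors in the negative definite lattice $T^\perp$, then
\begin{equation}\label{bessel}
(x^T)^2\ge x^2+\sum_i(x,\eps_i)^2\qquad(x\in\Lambda).
\end{equation}

\medskip\noindent{\bf Claim 1:} Let $C$ be an interior curve with $s(C)\ge6$. Then there is a primitive lattice $T$ with $T_C\subset T\subsetneq\Lambda$ such that every vector $x$ in a vertex decomposition of any $v_p$ satisfies
\begin{equation}\label{star}
x\in N_e(T)\qquad\mbox{or}\qquad(x^T)^2\ge2 .
\end{equation}

Any separated $T\supset T_C$ has this property. Let $\eps_1,\dots,\eps_j$ be the unit vectors orthogonal to $T_C$, up to sign. By Proposition \ref{basic} we have $j\ge2$. If $k=7$, then some $\eps_i$ is not orthogonal to $\Lambda$, and $\Lambda\cap\eps_i^\perp$ is separated by Lemma \ref{small}.

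So let $k=8$. Then no $\eps_i$ is orthogonal to $\Lambda$. Put $T_0=\Lambda\cap\eps_1^\perp\cap\dots\cap\eps_j^\perp$.

Suppose that $j\ge3$ and that $T_0$ is not separated. By (\ref{bessel}) there is an $x\in\Lambda\setminus T_0$ which is orthogonal to all but one of the $\eps_i$, say to $\eps_2,\dots,\eps_j$. Since $T_0$ has rank at least 3, the lattice $T=\Lambda\cap\eps_2^\perp\cap\dots\cap\eps_j^\perp$ has rank 4. It is thus the kernel on $\Lambda$ of both $(\,\cdot\,,\eps_2)$ and $(\,\cdot\,,\eps_3)$. By (\ref{bessel}) it is separated.

Suppose finally that $j=2$. Then equality holds in Proposition \ref{basic}, so for each $p$ there is a $y\in\cY_e$ with $(y,v_p)=\phi(v_p)$. The reflection $y'$ of $y$ in $\eps_i$ has the same properties, and $y'\ne y$ since $(2y,\eps_i)$ is odd. By (\ref{vertex}) and Lemma \ref{exponent}, every $x$ in the decomposition of $v_p$ has $(y,x)=(y',x)=1$. Hence $(x,\eps_i)=0$ for $i=1,2$, and we can take $T=T_0$.

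\medskip\noindent{\bf Claim 2:} An interior curve $C\not\subset Z$ with $s(C)\ge6$ has slope exactly $6$, and it is diagonal or lies in $Z_2'\cup Z_3$.

Take $T$ as in Claim 1. Projecting (\ref{vertex}) gives $v_p=\sum\lambda_ix_i^T$, where the $x_i^T$ lie in the closed positive cone. By (\ref{star}), and because $N_e$ is even, each $x_i^T$ is an isotropic vector of $N_e(T)$ or satisfies $\|x_i^T\|\ge1$.

Assume first that the second alternative holds for all $p$ and $i$. Then $\phi(v_p)\le\|v_p\|$ by concavity. Proposition \ref{root} shows that $s(C)=6$ and that $C$ is diagonal.

Otherwise $T$ is split, and $\kappa\ge2$ since $C\not\subset Z$. Consider the linear form $\ell=\frac\kappa2(\xi_1+\xi_2)$. By Lemma \ref{kappa} (ii) we have $\ell\ge\|\cdot\|$ on the positive cone. Moreover $\ell\ge\kappa/2$ on its non-zero isotropic lattice vectors. Hence $\ell(x_i^T)\ge1$ and $\phi(v_p)\le\ell(v_p)$.

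After passing to a finite cover, $C$ maps to $B_1\times B_2$, and $\xi_i(v_p)$ is its local intersection number with $\delta_i$. Therefore
$$
\delta.C\le\sum_p\ell(v_p)=\frac\kappa2(\delta_1+\delta_2).C=6\,L.C .
$$
So equality holds, and $\ell(x_i^T)=1$ throughout. As some $x_i^T$ is isotropic, $\kappa=2$. Now apply Lemma \ref{kappa} (iii).

\medskip\noindent{\bf Claim 3:} A non-vertical curve $C\subset D$ with $C\not\subset Z$ and $s(C)\ge6$ has slope exactly $6$ and lies in $Z_2'\cup Z_3$.

The curve lies in the boundary divisor of an isotropic plane $J=\ZZ e+\ZZ f$. Near a general point of $C$ we have coordinates $(\tau,z,e^{2\pi i\omega/n})$ on $X$, and $e^{2\pi i\omega}$ is an equation for $\delta$. The variables $z_i$ of (A) restrict to affine linear functions of $(\tau,z)$. The zeros of the eight theta factors are exactly the hyperplanes $\eps^\perp$ with $\eps\in J^\perp$.

Let $\eps_1,\dots,\eps_j$ correspond to the factors which vanish along a given branch of $C$, and put $T=\Lambda\cap\eps_1^\perp\cap\dots\cap\eps_j^\perp$. Non-zero affine linear equations in $(\tau,z)$ which hold on this branch are proportional. Hence either $T=\Lambda$, or $T$ has signature $(2,2)$. The branch lies in the closure of $\cD_T$, and $j=j(T)$.

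By (B) and Lemma \ref{exponent}, the divisor $\Div\Phi_T-\delta$ is effective on a normal finite cover of the subvariety of type $T$. By (A) it does not contain our branch. Thus $s(C)\le4+j$, and so $j\ge2$. It follows that $T$ has rank 4 and is separated: use (\ref{bessel}) if $k=8$, and Lemma \ref{small} if $k=7$.

Since $J\subset T$, the lattice $T$ is split. We may assume that $J=J_\beta$, so that $C$ is the image of $B_1\times\{\beta\}$. Again $\kappa\ge2$. For each cusp $\alpha$ of $B_1$ put
$$
\sigma_\alpha=\max\{1,\ c(\alpha,\beta)/4\}.
$$
The form $\sigma_\alpha\xi_1+\xi_2$ is at least 1 on $f_1$ and $f_2$, and it dominates $\|\cdot\|$. As $T$ is separated, (\ref{star}) holds for all $x\in N_e^+$. The argument of Claim 2 gives
$$
\phi-\xi_2\le\sigma_\alpha\xi_1
$$
on the positive cone of $N_e(T)$, and both sides vanish at $f_2$.

Resolve the map from $B_1\times B_2$ to $X$ by toric blow-ups, and let $C'$ be the strict transform of $B_1\times\{\beta\}$. We have just shown that the divisor $\sum\sigma_\alpha\mu_\alpha[\alpha]+\delta_2-\delta$, pulled back to the resolution, is effective near $C'$ and does not contain $C'$. Since $\delta_2.C'=0$, we get $s(C)\le(12/\kappa)\Av_\alpha\sigma_\alpha$.

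By convexity, for $1\le c\le\kappa^2$,
$$
\max\{1,c/4\}\le1+(c-1)\frac{\kappa^2/4-1}{\kappa^2-1}.
$$
Together with Lemma \ref{kappa} (i) and (ii) this yields
$$
s(C)\le\frac{3(\kappa+4)}{\kappa+1}.
$$
The right hand side equals 6 for $\kappa=2$ and is smaller for $\kappa>2$. This proves the claim.

\medskip
We can now conclude. By (\ref{Pt}) we have $P_6\sim_\QQ R+(k-6)(L+Z)$. So $P_6$ is big, it is numerically trivial on $Z$, and it is positive on every curve which meets $Z$ without lying in it. On a curve which misses $Z$ it has the same degree as $6L-\delta$. This degree is positive if the curve is vertical, and Claims 2 and 3 apply otherwise. Hence $P_6$ is nef, and it can vanish only on the curves listed.

Conversely, diagonal curves have slope at least 6 by Proposition \ref{root}. So do interior curves in $Z_2'\cup Z_3$, because $\kappa=2$ and $\phi\ge\xi_1+\xi_2$ by concavity. Therefore $P_6$ has degree zero on all these curves. In particular it has degree zero on a general hyperplane section of each component of $Z_2'\cup Z_3$. Being nef, it is numerically trivial on these components.
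\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
The slopes on $Z$ are given by Proposition \ref{Z}. For $d=3,6$ we have $6L-\delta\sim_\QQ6Z_1+2Z_2$, which gives the bound. For the other $d$, the bound and the necessity of the condition for equality are Claims 2 and 3. Finally, a curve $C\not\subset Z$ with $P_6.C=0$ misses $Z$, and hence has slope 6.
\end{proof}

\section{Minimal and canonical models}

It remains to deduce Theorem \ref{main} and Corollary \ref{lev}. The divisors $L$, $\delta$ and $Z_i$ are compatible with the finite maps between the $X_n$, $n\ge3$. On $X_2$ we use the same symbols for the $\QQ$-Cartier divisors which pull back to them on $X_4$. Nefness, bigness and semiampleness then do not depend on the level.

\begin{lemma}\label{canonical}
For $n\ge2$ the variety $X_n$ has canonical singularities, and
$$
nK_{X_n}=3nL-\delta\quad(n\ge3),\qquad2K_{X_2}=6L-\delta-2Z_1 .
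$$
\end{lemma}

\begin{proof}
Let $n\ge3$. The pair $(X_n,D)$ is toroidal, hence log canonical, and $K+D=3L$. A divisorial valuation with centre in $D$ restricts on the characters of a toric chart to a non-zero vector $v\in nN_e$ of the cone. Its value on $D$ is $\phi(v)/n\ge1$. So its log discrepancy over $X_n$ is at least 1.

The map $q:X_4\to X_2$ is the quotient by a group of exponent 2. Hence all ramification indices of divisorial valuations are at most 2. Along $D$ the index is 2.

An element of finite order in $\Gamma_{1,d}(2)$ other than $\pm{\bf 1}$ is an involution. It splits $\ZZ^4$ into the orthogonal sum of its two eigenlattices, and its fixed locus is the corresponding locus of products. Conversely, each such splitting gives an involution in $\Gamma_{1,d}(2)$. Thus $q$ is ramified along $Z_1$ and \'etale outside $D\cup Z_1$. We obtain $K_{X_4}=q^*K_{X_2}+D+Z_1$, which is the stated formula.

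Let $\nu$ be a divisorial valuation over $X_4$, with log discrepancy $A\ge1$ and ramification index $r\le2$. The induced valuation over $X_2$ has log discrepancy $(A+\nu(D+Z_1))/r$. If $r=2$, the centre of $\nu$ lies in $D\cup Z_1$. Then $\nu(D+Z_1)\ge1$, by the first paragraph and because $Z_1$ is Cartier. So the log discrepancy is always at least 1.
\end{proof}

We shall use the base point free theorem \cite[Theorems 3.3 and 3.24]{KM}. It says that on a projective variety with canonical singularities, a nef $\QQ$-Cartier divisor $A$ is semiample if $mA-K$ is nef and big for some $m>0$. The same holds relative to a projective morphism.

\begin{proof}[Proof of Theorem \ref{main}]
Let $t_0=\max\{6,12-k\}$. This is $10,8,7$ for $d=1,2,4$, and 6 otherwise. By Theorem \ref{nef} the divisor $P_{t_0}$ is nef. A curve $C\not\subset Z$ with $(L+Z).C=0$ is vertical and misses $Z$, so that $P_t.C=-\delta.C>0$. Hence for $t>t_0$ the divisor
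$$
P_t=P_{t_0}+(t-t_0)(L+Z)
$$
is nef and big, and has degree zero exactly on the curves in $Z$.

Next put
$$
Q_t=tL-\delta-(12-t)Z_1,\qquad t_1=\max\{8,t_0\}.
$$
Then $Q_t=P_{t_1}+(t-t_1)(L+Z_1)$. By the same argument, for $t>t_1$ this divisor is nef and big and has degree zero exactly on the curves in $Z_1$. This applies to $Q_{12}$ for all $d$, and to $Q_9$ for $d\ge2$.

By Lemma \ref{canonical},
\begin{equation}\label{K}
\begin{array}{lcl}
nK_{X_n}&=&Q_{12}+(3n-12)L\qquad(n\ge4),\\[1mm]
3K_{X_3}&=&Q_9+3Z_1,\\[1mm]
2K_{X_2}&=&P_6+4Z_1+2Z_2 .
\end{array}
\end{equation}
For $n\ge4$ the canonical divisor is thus nef and big, hence semiample. For $n\ge5$ it is positive on all curves, and so it is ample. For $n=4$ it defines a crepant morphism which contracts exactly the components of $Z_1$, each to a point. This proves the theorem for $n\ge4$.

We have also seen that $Q_{12}$ is semiample. It defines $\pi$ whenever $E=Z_1$. For $n=2$ and $d\ge3$ the divisor
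$$
3P_8-2K_{X_2}=2P_7+2(L+Z_2)+2L
$$
is nef and big. So $P_8$ is semiample, and it defines $\pi$ in this case. The components of $E$ are disjoint by Proposition \ref{Z}.

Let $n=3$ or $2$. The divisor $Q_9$, resp.\ $P_6$, is numerically trivial on $E$. By (\ref{K}) and Proposition \ref{Z} (iii), $-K$ is ample on $E$. The relative base point free theorem shows that $Q_9$, resp.\ $P_6$, is the pullback of a $\QQ$-Cartier divisor on $Y_n$. Pushing forward (\ref{K}) we find
$$
3\pi^*K_{Y_3}=Q_9,\qquad2\pi^*K_{Y_2}=P_6 .
$$
In particular $K_{X_n}-\pi^*K_{Y_n}$ is effective, and $Y_n$ has canonical singularities.

For $n=3$ and $d\ge2$ it follows that $K_{Y_3}$ is big and positive on all curves. It is therefore semiample, and hence ample. This completes (iii). Assertions (ii) and (iv) follow from Theorem \ref{nef} and the base point free theorem.

In the cases of (i), Theorem \ref{nef} shows that $-\pi^*K_{Y_n}$ is a positive multiple of $L+Z\sim_\QQ P_{t_0+1}$. So $-K_{Y_n}$ is big and positive on all curves. Again it is semiample, and hence ample.
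\end{proof}

\begin{proof}[Proof of Corollary \ref{lev}]
Let $X_\Gamma$, $D_\Gamma$ and $\phi_\Gamma$ be defined by the translation lattices $N_{e,\Gamma}\subset nN_e$ of $\Gamma$. As in Lemma \ref{canonical}, $X_\Gamma$ has canonical singularities, and $K=3L-D_\Gamma$ is positive on vertical curves. We compare $X_\Gamma$ with $X_n$ on a toroidal compactification which dominates both.

Since $\phi$ is concave and at least $n$ on $N_{e,\Gamma}^+$, we have $n\phi_\Gamma\le\phi$. So $K$ is big. As $Q_{12}$ is nef, we also get $nD_\Gamma.C\le12\,L.C$ for interior curves.

Let $C$ be a non-vertical curve in the boundary divisor of $J=\ZZ e+\ZZ f$, and let $nwf$ be primitive in $N_{e,\Gamma}$. The integer $w$ depends only on $J$. At every cusp $e\in J$ we have
$$
n\phi_\Gamma\le\frac1w\,\phi+\Bigl(1-\frac1w\Bigr)(f,\,\cdot\,),
$$
with equality at $f$. Indeed the right hand side is concave and at least $n$ on $N_{e,\Gamma}^+$. The function $(f,\,\cdot\,)$ defines the divisor of $\eta(\tau)^{24}$, which is a section of $12L$ along this boundary divisor. Hence $nD_\Gamma.C\le12\,L.C$ once more. For $n\ge5$ the divisor $K$ is therefore positive on all curves, and it is ample by the base point free theorem.

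For $\cA_{1,d}^{\rm lev}(n)$ with $d$ prime to $n$, the translation lattice at $h$ is $n$ times the lattice of symmetric tensors in $h\otimes h$. For this lattice the perfect cone fan is the Voronoi fan of genus 2, whose cones are basic. This gives smoothness, and ampleness for $n\ge5$. Finally, as in \cite{H2}, let $C$ be a curve of products in which only the principally polarized factor varies. Then $K.C=(3-12/n)L.C$, so $K$ is not ample for $n=3,4$.
\end{proof}

\end{document}
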